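\documentclass[10pt,twoside,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n}}
\newcommand{\Fu}{\mathcal{F}}
\newcommand{\Ma}{\mathbf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\triang}{\hfill$\triangle$}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{ess\,osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Optimal interior regularity for 1-Laplace type equations]{Optimal interior regularity for 1-Laplace type equations with singular lower order terms}
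\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the interior regularity of the solutions of
\[
-\Delta_1u=h(u)f\quad\text{in }\Omega\subset\R^N,
\]
where $h$ is decreasing and possibly singular at zero, and $f$ is a positive function of class $W^{s,q}$. Solutions turn out to be more regular than their data. In every dimension $N\ge2$ they are continuous as soon as
\[
s>\max\Big\{\frac{N+1}{2q},\,\frac Nq-1\Big\},
\]
whereas Morrey's theorem asks for $s>N/q$. They are H\"older continuous with exponent $\frac{2sq-N-1}{2q-N+1}$ if $s<1+1/q$, and Lipschitz continuous if $s>1+1/q$, even when $f$ is unbounded on every open set. For rougher data we bound the dimension of the discontinuity set by $N+1-2sq$. Examples show that the threshold, the exponent and the dimension are optimal.

The same estimates hold for the Rudin--Osher--Fatemi model. We also prove that the total variation flow instantly removes the discontinuities of bounded $W^{s,q}$ data with $s\le 1$ and $2sq\ge N+1$.
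\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The prototype of a singular boundary value problem is
\[
\begin{cases}
-\Delta u=f(x)u^{-\gamma}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\]
with $\gamma>0$ and $f$ positive. Since the works \cite{CRT,LM} (see \cite{BO} for data in Lebesgue spaces) it is understood that its difficulties lie at the boundary. For smooth data the solution has finite energy only if $\gamma<3$, but inside $\Omega$ it stays away from zero and gains two derivatives over $f$.
\medskip

For the $1$-Laplacian $\Delta_1u=\dive(Du/|Du|)$ the situation is reversed. Consider
\begin{equation}\label{eq}
-\Delta_1u=h(u)f\quad\text{in }\Omega,
\end{equation}
with model nonlinearity $h(u)=u^{-\gamma}$. Existence and uniqueness for the Dirichlet problem were studied in \cite{DGS,DGOP,LOPS}. Mart\'inez Aparicio, Oliva and Petitta \cite{MOP} then proved that the strength of the singularity is irrelevant for the energy. In the model case, for every $\gamma>0$ and every positive $f\in L^N(\Omega)$, the solution lies in $BV(\Omega)\cap L^\infty(\Omega)$. It is the interior regularity, beyond $BV$ and $L^\infty$, that is now delicate. When $f\equiv1$ and $\Omega$ is convex, a concavity argument shows that $u$ is locally Lipschitz \cite{GPS}.
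\medskip

The operator $\Delta_1$ is elliptic only along the level sets of $u$. Across them it does nothing: a monotone function of one variable satisfies $\Delta_1u=0$ however rough it is. Accordingly, the available theorems say that some regularity of the datum is \emph{preserved}. Most of them concern the Rudin--Osher--Fatemi equation \cite{ROF}
\begin{equation}\label{rof}
-\Delta_1u+u=g .
\end{equation}
Caselles, Chambolle and Novaga proved that $u$ can jump only where $g$ does \cite{CCN1}, and that $u$ inherits local H\"older or Lipschitz continuity from $g$ if $N\le7$ \cite{CCN2}. In arbitrary dimension, Mercier \cite{Me} showed that continuity is inherited, and Porretta \cite{Po} did the same for Lipschitz continuity. In convex domains Sobolev regularity is preserved too \cite{Po,LR}. For $g\in W^{1,q}$ these results give a continuous solution when $q>N$, that is, when $g$ is itself continuous by Morrey's theorem.
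\medskip

This leads to the question that we address here:
\medskip

\begin{center}\it For which data are the solutions of \eqref{eq} continuous, and with which modulus?\end{center}
\medskip

We answer it on the Sobolev scale, and the answer is not one of preservation: \emph{the equation regularizes}. Let $h$ be decreasing, in the sense of \eqref{hyp_h} below, and let $f\in W^{s,q}_{\loc}(\Omega)$ be locally bounded away from zero. If
\begin{equation}\label{threshold}
s>\max\Big\{\frac{N+1}{2q},\,\frac Nq-1\Big\},
\end{equation}
then, in every dimension, every solution $u$ of \eqref{eq} satisfies the following (Theorem \ref{teo_main}):
\begin{enumerate}[i)]
\item if $s<1+\frac1q$, then $u\in C^{0,\alpha}_{\loc}(\Omega)$ with
\begin{equation}\label{alpha}
\alpha=\frac{2sq-N-1}{2q-N+1};
\end{equation}
\item if $s>1+\frac1q$, then $u$ is locally Lipschitz.
\end{enumerate}
For rougher data we prove (Theorem \ref{teo_rough}):
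\begin{enumerate}[i)]
\setcounter{enumi}{2}
\item if $s=\frac{N+1}{2q}>\frac Nq-1$, then $u$ is still continuous;
\item if $\max\{\frac1q,\frac Nq-1\}<s<\frac{N+1}{2q}$, then the discontinuity set of $u$ has Hausdorff dimension at most $N+1-2sq$.
\end{enumerate}
\medskip

These statements are optimal, already for the Dirichlet problem in a ball with $h(u)=u^{-\gamma}$. Solutions can be discontinuous if $2sq<N+1$ and unbounded if $s<N/q-1$. The exponent \eqref{alpha} and the dimension in iv) cannot be improved, and smooth data need not give $C^1$ solutions.
\medskip

Some special cases show the size of the effect. For $f\in W^{1,q}$ the continuity threshold is $q=\frac{N+1}2$ instead of $q=N$. In particular, in three dimensions $H^1$ data produce continuous solutions. For $f\in W^{2,q}$ with $q>\max\{1,N/3\}$ the solution is Lipschitz, although $f$ may be unbounded near every point. The choice $q=\infty$ removes the restriction $N\le7$ from the local H\"older estimate of \cite{CCN2}, since all of i)--iv) hold for \eqref{rof} as well (Theorem \ref{teo_rof}). Finally, the total variation flow $u_t=\Delta_1u$ has a smoothing effect with the same threshold $2sq=N+1$ (Theorem \ref{teo_flow}).
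\medskip

The number $N+1$ has a simple explanation. Take two level surfaces of $u$ whose levels differ by $\delta$ and which come within distance $\ell$ of each other. The lower order term makes their mean curvatures differ by about $\delta$. Over a length $r$ with $\delta r^2\approx\ell$ this would force them to cross, unless $f$ compensates by changing by $\delta$ across a slab of width $r$ and thickness $\ell$. Such a change costs
\[
\int|\nabla f|^q\gtrsim(\delta/\ell)^q\,\ell\,r^{N-1}\approx\delta\,r^{N+1-2q}.
\]
So the normal direction counts twice, as time does for the heat equation.
\medskip

To turn this into a proof one has to deal with unbounded curvatures and, if $N\ge8$, with singular level surfaces. We never write one surface as a graph over the other. We run De Giorgi's iteration on one of them, for the distance from the other, and we estimate the forcing term by volume integrals over the layer between them. The outcome is a quantitative strict comparison principle for sets of prescribed mean curvature (Theorem \ref{teo_comp}).

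Several ingredients are borrowed. Treating the gap between two minimal hypersurfaces as a supersolution goes back to \cite{Si,Il}; see also \cite{CM}. The Sobolev inequality on minimizing boundaries follows \cite{BG}, their viscosity property follows \cite{CC}, and the Jacobian estimate is that of \cite{HK}. Mean curvatures given by an ambient Sobolev function were studied, with other aims, in \cite{Sch}.
\medskip

The paper is organized as follows. Section \ref{sec_prel} collects the notation and some facts on sets of prescribed mean curvature. Section \ref{sec_dist} contains the De Giorgi argument. In Section \ref{sec_main} we prove the comparison principle and deduce i) and ii). Section \ref{sec_rough} treats rougher data, equation \eqref{rof} and the total variation flow. Section \ref{sec_final} gives the examples and lists what remains open.

\section{Preliminaries and notation}\label{sec_prel}

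Throughout, $N\ge2$, $n:=N-1$, and $\Omega\subset\R^N$ is open. We refer to \cite{AFP,Ma} for $BV$ functions and sets of finite perimeter. For such a set $E$ we put $\mu_E:=|D\chi_E|$ and $\partial E:=\operatorname{spt}\mu_E$. We write $\partial^*E$ for the reduced boundary, $\nu_E$ for the outer normal, and $\nabla^T$ for the tangential gradient on $\partial^*E$. The constant of the Sobolev inequality $\|v\|_{L^{N/n}}\le\mathcal S_1|Dv|(\R^N)$ is $\mathcal S_1$, and $T_k$ is the truncation at height $k$.
\medskip

If $z\in L^\infty(\Omega)^N$, $\dive z\in L^1_\loc(\Omega)$ and $v\in BV_\loc(\Omega)\cap L^\infty_\loc(\Omega)$, the pairing of Anzellotti \cite{An} is the measure $(z,Dv):=\dive(vz)-v\dive z$. Given $g\in L^1_\loc(\Omega)$, we say that an a.e.\ finite function $u$ satisfies $-\Delta_1u=g$ if $T_k(u)\in BV_\loc(\Omega)$ for all $k>0$ and there is a field $z$ with
\begin{equation}\label{weak}
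\|z\|_{L^\infty(\Omega)^N}\le1,\qquad-\dive z=g,\qquad(z,DT_k(u))=|DT_k(u)|\quad\text{for all }k>0 .
\end{equation}

Let $B$ be a ball and $H\in L^1(B)$, and set
\[
\Fu_H(E):=P(E;B)-\int_{E\cap B}H .
\]
A set $E$ of finite perimeter is an \emph{$H$-subsolution} in $B$ if $\Fu_H(E)\le\Fu_H(E')$ for all $E'\subset E$ with $E\setminus E'\Subset B$. It is an \emph{$H$-supersolution} if the same holds for all $E'\supset E$ with $E'\setminus E\Subset B$. The first property persists if $H$ is increased, the second if $H$ is decreased. We say that $E$ \emph{has curvature $H$} in $B$ if $\Fu_H(E)\le\Fu_H(E')$ whenever $E\triangle E'\Subset B$.

\begin{lemma}\label{lem_level}
If $-\Delta_1u=g$ in $\Omega$, then for every $t\in\R$ the set $\{u>t\}$ has curvature $g$ in every ball $B\Subset\Omega$.
\end{lemma}

\begin{proof}
Let $w_\eps=\min\{1,(u-t)^+/\eps\}$. This is a nondecreasing Lipschitz function of a truncation of $u$, so $(z,Dw_\eps)=|Dw_\eps|$ by \cite[Proposition 4.5]{CD}. Hence $\int\eta|Dw_\eps|=\int w_\eps(\eta g-z\cdot\nabla\eta)$ for $0\le\eta\in C^1_c(\Omega)$. Letting $\eps\to0$, we find that $E=\{u>t\}$ has locally finite perimeter and
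\[
\int\eta\,d\mu_E\le\int_E(\eta g-z\cdot\nabla\eta).
\]
Since $|z|\le1$, every set $E'$ of locally finite perimeter satisfies the opposite inequality. Subtract the two, with $\eta=1$ near the closure of $E\triangle E'$.
\end{proof}

We will use the following comparison facts.

\begin{lemma}\label{lem_comp}
\begin{enumerate}[a)]
\item Let $H_1<H_2$ a.e.\ in $B$. If $\Fu_{H_1}(F)\le\Fu_{H_1}(F\cap E)$ and $\Fu_{H_2}(E)\le\Fu_{H_2}(F\cup E)$, then $|(F\setminus E)\cap B|=0$.
\item Let $E$ be an $H$-supersolution in $B$. If $H>N/\rho$ a.e.\ in a ball $B_\rho\Subset B$ of radius $\rho$, then $|B_\rho\setminus E|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a), add the two inequalities and use the submodularity of the perimeter. This gives $\int_{(F\setminus E)\cap B}(H_2-H_1)\le0$. For b), compare $E$ with $E\cup B_\rho$. By submodularity and the isoperimetric inequality,
\[
\int_{B_\rho\setminus E}H\le P(B_\rho)-P(E\cap B_\rho)\le\frac N\rho|B_\rho\setminus E| .\qedhere
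\]
\end{proof}

Suppose now that
\begin{equation}\label{small}
\mathcal S_1\|H\|_{L^N(B)}\le\tfrac12 .
\end{equation}
Then the classical density estimates hold, with constants depending only on $N$ (see \cite{GMT}). Let $B_\rho(x)\subset B$. If $E$ is an $H$-subsolution and every neighbourhood of $x$ meets $E$ in positive measure, then
\begin{equation}\label{dens1}
|E\cap B_\rho(x)|\ge c\rho^N .
\end{equation}
If $E$ has curvature $H$, then $\mu_E(B_\rho(x))\le C\rho^n$ and, for $x\in\partial E$,
\begin{equation}\label{dens2}
|E\cap B_\rho(x)|\ge c\rho^N,\qquad|B_\rho(x)\setminus E|\ge c\rho^N,\qquad\mu_E(B_\rho(x))\ge c\rho^n .
\end{equation}
In this case $|\partial E\cap B|=0$. The \emph{closed representative} of $E$, namely the support of $\chi_E\,dx$ in $B$, differs from $E$ by a null set, and its boundary in $B$ is $\partial E$.

If $H$ is smooth, we will also use the standard regularity theory (\cite[Part III]{Ma}, \cite{Gi}). The set $\partial^*E\cap B$ is a smooth hypersurface, relatively open in $\partial E$, whose principal curvatures add up to $H$. The remaining part of $\partial E\cap B$ is $\Hn$-null. Every point where $E$ is touched by an exterior ball belongs to $\partial^*E$, because a minimizing cone contained in a half-space is a half-space.

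The next lemma adapts an argument of \cite{BG}.

\begin{lemma}\label{lem_sob}
Let $E$ have curvature $H$ in $B$ and assume \eqref{small}. For every Lipschitz function $w\ge0$ supported in a ball $B'\Subset B$,
\[
\int w\,d\mu_E\le C\,\mu_E(\{w>0\})^{1/n}\int|\nabla^Tw|\,d\mu_E .
\]
\end{lemma}

\begin{proof}
Let $T$ be the boundary current of $E$, and for $t>0$ let $T_t$ be its restriction to $\{w>t\}$. By slicing, $T_t$ is an integral current for a.e.\ $t$, and $\int_0^\infty\Ma(\partial T_t)\,dt\le\int|\nabla^Tw|\,d\mu_E$.

Let $S$ be any integral current supported in $\overline{B'}$ with $\partial S=\partial T_t$. Then $T_t-S$ is the boundary of an integer valued function $\theta\in BV(\R^N)$ supported in $\overline{B'}$. Truncating $\chi_E-\theta$ between $0$ and $1$ gives a competitor for $E$. Its perimeter in $B$ is at most $P(E;B)-\Ma(T_t)+\Ma(S)$. Therefore
\[
\Ma(T_t)\le\Ma(S)+\int|H||\theta|\le\Ma(S)+\tfrac12\big(\Ma(T_t)+\Ma(S)\big),
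\]
that is, $\Ma(T_t)\le3\Ma(S)$.

If $n\ge2$, the isoperimetric inequality \cite[4.2.10]{Fe} provides $S$ with $\Ma(S)\le C\Ma(\partial T_t)^{n/(n-1)}$. If $n=1$, either $\Ma(\partial T_t)\ge1$, or we can take $S=0$ and then $T_t=0$. In all cases $\Ma(T_t)\le C\Ma(T_t)^{1/n}\Ma(\partial T_t)$. Now integrate in $t$.
\end{proof}

It is convenient to work in the Nikolskii spaces $B^s_{q,\infty}$, where $s>0$ and $1\le q\le\infty$; see \cite{Tr}. Let $H=\sum_{j\ge0}H_j$ be the Littlewood--Paley decomposition of a function on $\R^N$. Then
\[
\|H\|_{B^s_{q,\infty}}:=\sup_{j\ge0}2^{js}\|H_j\|_{L^q}.
\]
One has $W^{s,q}\subset B^s_{q,\infty}\subset W^{s',q}$ for $s'<s$, and $B^s_{\infty,\infty}=C^{0,s}$ for $s<1$. If $H\in W^{s,q}$ and $q<\infty$, then $2^{js}\|H_j\|_{L^q}\to0$ by the density of smooth functions. We write $f\in B^s_{q,\infty,\loc}(\Omega)$ if $\eta f\in B^s_{q,\infty}$ for all $\eta\in C^\infty_c(\Omega)$. Set
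\[
H_j^*(x):=\sup_{B_{2^{1-j}}(x)}\big(|H_j|+2^{-j}|\nabla H_j|\big).
\]
Since $H_j$ is reproduced by convolution with a Schwartz function at scale $2^{-j}$, we have
\begin{equation}\label{bern}
\|H^*_j\|_{L^q}\le C\|H_j\|_{L^q},\qquad\|H_j\|_{L^p}\le C\,2^{jN(1/q-1/p)}\|H_j\|_{L^q}\quad(q\le p\le\infty).
\end{equation}

\medskip
{\bf Notation.} Inclusions between sets of finite perimeter are meant up to null sets. Once a point $x_0$ has been fixed, $B_\rho$ stands for $B_\rho(x_0)$. We put $1/\infty=0$, and for $q=\infty$ formula \eqref{alpha} reads $\alpha=s$. The letters $c$ and $C$ denote positive constants that may vary from one occurrence to the next. The \emph{discontinuity set} of $u$ is
\[
S_u:=\Big\{x\in\Omega:\ \lim_{\rho\to0}\,\osc_{B_\rho(x)}u>0\Big\}.
\]
Any function $u$ has a representative that is continuous at every point outside $S_u$.

\section{The distance between two nested sets}\label{sec_dist}

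In this section we fix $x_0\in\R^N$ and $0<\ell\le r/8$. We consider two sets $F\subset E$ that have curvatures $H_F$ and $H_E$ in $B_{4r}$, both satisfying \eqref{small} there. We identify $F$ with its closed representative in $B_{4r}$, and we call $U$ the closed representative of $B_{4r}\setminus E$. Since $|F\cap U|=0$, no point of one of these sets is interior to the other. Hence $F\cap U=\partial F\cap\partial E\cap B_{4r}$. Define
\[
d:=\dist(\cdot,F),\qquad L:=B_r\cap\{0<d<\ell\}.
\]
Our aim is to find conditions under which
\begin{equation}\label{dich}
|F\cap B_{\ell/8}|=0\qquad\text{or}\qquad|B_{\ell/8}\setminus E|=0 ,
\end{equation}
so we may assume $F\ne\emptyset$.

Almost every $x\in L$ has a unique nearest point $\pi(x)\in\partial F\cap B_{2r}$. The function $d$ is locally semiconcave in $L$. Thus it is twice differentiable a.e., and the singular part of its distributional Hessian is nonpositive. We write $\Delta d$ for the pointwise Laplacian. An a.e.\ inequality $\Delta d\le K$ with $K\in L^1(L)$ then also holds in the sense of distributions.

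\begin{lemma}\label{lem_layer}
\begin{enumerate}[a)]
\item If $0<\eps\le\ell$ and $X\subset B_r\cap\{0<d<\eps\}$ is measurable, then
\[
|X|\le C\eps\,\mu_F\big(\{\dist(\cdot,X)<2\eps\}\big).
\]
In particular, $|L\cap B_\rho(y)|\le C\ell\rho^n$ for all $y\in\R^N$ and $\rho\ge\ell$.
\item If $F$ is an $H$-subsolution in $B_{4r}$ for a continuous function $H$, then
\[
\Delta d(x)\le\min\Big\{H(\pi(x)),\,\frac n{d(x)}\Big\}\quad\text{for a.e.\ }x\in L .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
a) Among the nearest points of the points of $X$, take a maximal $\eps$-separated family. The balls of radius $2\eps$ centred there cover $X$. The balls of radius $\eps/2$ are disjoint, lie in $\{\dist(\cdot,X)<2\eps\}$, and have $\mu_F$-measure at least $c\eps^n$. This proves the first claim. The second follows from the upper density estimate, which gives
\begin{equation}\label{upper}
\mu_F(B_\rho(y)\cap B_{2r})\le C\rho^n\quad\text{for all }y\in\R^N,\ \rho>0 .
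\end{equation}

b) Let $d$ be twice differentiable at $x$ and let $y_0=\pi(x)$. The function $|\cdot-y_0|$ touches $d$ from above at $x$, so $\Delta d(x)\le n/d(x)$. For $\eps>0$ put
\[
Q(y):=\nabla d(x)\cdot(y-y_0)+\tfrac12D^2d(x)(y-y_0)\cdot(y-y_0)-\eps|y-y_0|^2 .
\]
We have $d(x+y-y_0)\le d(x)$ for $y\in F$. Hence $Q(y)\le-\frac\eps2|y-y_0|^2$ for $y\in F$ in a small ball $B'$ centred at $y_0$. The caps $F_t=F\cap B'\cap\{Q>-t\}$ therefore shrink to $y_0$ as $t\to0^+$, and they have positive measure. The divergence theorem and the subsolution property give, for a.e.\ small $t$,
\[
\int_{F_t}\dive\frac{\nabla Q}{|\nabla Q|}\le P(F;B_{4r})-P(F\setminus F_t;B_{4r})\le\int_{F_t}H .
\]
Since $d$ is affine on the segment $[y_0,x]$, we have $D^2d(x)\nabla d(x)\cdot\nabla d(x)=0$. So the integrand on the left equals $\Delta d(x)-2n\eps$ at $y_0$. Divide by $|F_t|$, and let $t\to0$ and then $\eps\to0$.
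\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop_dg}
Let $1\le q\le\infty$ and $q>n/2$. There are $\eps_0>0$ and $\Lambda_0\ge8$, depending only on $N$ and $q$, with the following property. Assume that $\Hn(\partial F\cap\partial E\cap B_{2r})=0$, and that for some $\delta\ge0$ and some function $G\ge0$
\begin{equation}\label{hyp_G}
\Delta d\le H_E-\delta+G\quad\text{a.e.\ in }L,\qquad\|G\|_{L^q(L)}\le\frac{\ell}{r^2}\,(\ell r^n)^{1/q}.
\end{equation}
Then \eqref{dich} holds in each of the following cases:
\begin{enumerate}[a)]
\item $|L\setminus E|\le\eps_0\ell r^n$;
\item $\delta r^2\ge\Lambda_0\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\mu=\mu_E$ and $\beta=2\ell/r\le1/4$. On $B_{2r}$ define
\[
v(x):=d(x)+\ell\,\frac{|x-x_0|^2}{r^2}.
\]
Then $\{v<\ell\}\subset B_r$. Moreover $|\nabla(v-d)|\le\beta$ in $B_r$, and $|\nabla(v-d)|\le1/2$ in $B_{2r}$. For $0<k<1$ set
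\[
V(k):=\frac{|U\cap\{v<k\ell\}|}{\ell r^n},\qquad A(k):=\frac{\mu(\{v<k\ell\})}{r^n}.
\]
By Lemma \ref{lem_layer} a), $V(k)\le|L\setminus E|/(\ell r^n)\le C$. Below, $\eta>0$ is always such that $k+\eta<1$.

\medskip
{\bf Step 1.} We claim that
\begin{equation}\label{AV}
V(k)\le C\eta^{-n}A(k+\eta),\qquad A(k)\le C\eta^{-1}V(k+\eta).
\end{equation}
Let $y_1,\dots,y_m$ be a maximal $\eta\ell$-separated subset of $\partial E\cap\{v<k\ell\}$. The balls $B_{\eta\ell/2}(y_i)$ are disjoint and contained in $\{v<(k+\eta)\ell\}$. By \eqref{dens2},
\[
m(\eta\ell)^n\le Cr^nA(k+\eta),\qquad m(\eta\ell)^N\le C\ell r^nV(k+\eta).
\]
The balls $B_{\eta\ell}(y_i)$ cover $\partial E\cap\{v<k\ell\}$, so $r^nA(k)\le Cm(\eta\ell)^n$. This gives the second inequality.

Now let $x\in U$ with $v(x)<k\ell$. The segment from $x$ to a nearest point of $F$ starts in $U$ and ends outside the interior of $U$, so it meets $\partial E$. It is shorter than $\ell$, and $v$ decreases along it. Hence the balls $B_{2\ell}(y_i)$ cover $U\cap\{v<k\ell\}$, and $\ell r^nV(k)\le Cm\ell^N$. This gives the first inequality.

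\medskip
{\bf Step 2.} We prove the energy estimate
\begin{equation}\label{cacc}
\frac12\int_{\{v<k\ell\}}|\nabla^Td|^2\,d\mu+\delta\ell r^nV(k)\le C\eta^{-1}\ell^2r^{n-2}\,V(k+\eta)^{1-1/q},
\end{equation}
where the last factor is $1$ if $q=1$. Let $\varphi=\Phi(v)$, where $\Phi=1$ on $(-\infty,k\ell]$, $\Phi=0$ on $[(k+\eta)\ell,\infty)$, and $\Phi$ is affine in between. Compare $E$ with the superlevel sets of $\chi_E+\varphi\chi_U$. The coarea formula gives
\begin{equation}\label{one}
\int\varphi\,d\mu+\int_UH_E\,\varphi\le\int_U|\nabla\varphi| .
\end{equation}

Next, put $K=H_E-\delta+G$ and $\psi=\varphi\,\zeta_\eps(d)$, where $\zeta_\eps(t)=\min\{1,(t-\eps)^+/\eps\}$. The function $\psi$ has compact support in $L$. Let $d_\rho$ and $K_\rho$ be mollifications of $d$ and $K$. On the support of $\psi$ we have $\Delta d_\rho\le K_\rho$ for small $\rho$. Since $|\nabla d_\rho|\le1$, we also have $\nabla d_\rho\cdot\nu_E\le1-\frac12|\nabla^Td_\rho|^2$. The Gauss--Green formula on $U$ yields
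\[
-\int_U\nabla\psi\cdot\nabla d_\rho\le\int_U\psi K_\rho+\int\psi\Big(1-\frac12|\nabla^Td_\rho|^2\Big)d\mu .
\]
As $\rho\to0$, we have $\nabla d_\rho\to\nabla d$ a.e.\ in $L$. Moreover $\nabla^Td_\rho\to\nabla^Td$ weakly$^*$ in $L^\infty(\mu)$, because $d_\rho\to d$ uniformly with bounded gradients and $\partial^*E$ is rectifiable. By lower semicontinuity,
\[
-\int_U\zeta_\eps(d)\nabla\varphi\cdot\nabla d\le\int_U\psi K+\int\psi\Big(1-\frac12|\nabla^Td|^2\Big)d\mu+\frac1\eps\big|U\cap B_r\cap\{0<d<2\eps\}\big| .
\]
By Lemma \ref{lem_layer} a), the last term is at most $C\mu_F(B_{2r}\cap\{\dist(\cdot,U)<4\eps\})$. As $\eps\to0$ this tends to $C\mu_F(U\cap B_{2r})=0$. Since $\mu(F\cap B_{2r})=0$ as well, we obtain
\begin{equation}\label{two}
-\int_U\nabla\varphi\cdot\nabla d\le\int_U\varphi K+\int\varphi\Big(1-\frac12|\nabla^Td|^2\Big)d\mu .
\end{equation}
When we add \eqref{one} and \eqref{two}, both $\int\varphi\,d\mu$ and the curvature $H_E$ cancel:
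\[
\frac12\int\varphi|\nabla^Td|^2d\mu+\delta\int_U\varphi\le\int_U\varphi\,G+\int_U|\Phi'(v)|\big(|\nabla v|-\nabla v\cdot\nabla d\big).
\]
Almost everywhere in $L$ we have $|\nabla v|^2-(\nabla v\cdot\nabla d)^2\le\beta^2$ and $|\nabla v|+\nabla v\cdot\nabla d\ge1$. So the last bracket is at most $\beta^2$. By H\"older's inequality and \eqref{hyp_G}, the right-hand side is at most
\[
\ell^2r^{n-2}\big(V(k+\eta)^{1-1/q}+4\eta^{-1}V(k+\eta)\big).
\]
As $V\le C$, this proves \eqref{cacc}.

\medskip
{\bf Step 3.} Let $2\eta<k$. Apply Lemma \ref{lem_sob} to $w=(k\ell-v)^+$ and use the Cauchy--Schwarz inequality:
\[
\eta\ell r^nA(k-\eta)\le C\big(r^nA(k)\big)^{\frac1n+\frac12}\bigg(\int_{\{v<k\ell\}}|\nabla^Td|^2d\mu+\beta^2r^nA(k)\bigg)^{\frac12}.
\]
Inserting \eqref{AV} and \eqref{cacc}, all the powers of $\ell$ and $r$ cancel, and we get
\[
V(k-2\eta)\le C\eta^{-n-3}\,V(k+\eta)^{1+\vartheta},\qquad\vartheta:=\frac1n-\frac1{2q}>0 .
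\]
Thus the numbers $V_i=V(\frac12+2^{-i-2})$ satisfy $V_{i+1}\le C2^{i(n+3)}V_i^{1+\vartheta}$. Consequently there is $\eps_0>0$ such that $V(3/4)\le\eps_0$ implies $V(1/2)=0$.

In case a) we have $V(3/4)\le\eps_0$ directly. In case b), \eqref{cacc} with $k=3/4$ and $\eta=1/8$ gives $V(3/4)\le C\ell/(\delta r^2)\le C/\Lambda_0$, which is at most $\eps_0$ if $\Lambda_0$ is large. So $|U\cap\{v<\ell/2\}|=0$ in both cases.

Finally, if $F$ meets $B_{\ell/8}$, then $v<\ell/2$ on this ball. Hence $|B_{\ell/8}\setminus E|=0$, and \eqref{dich} holds.
\end{proof}

\section{The case of a Sobolev datum $f$}\label{sec_main}

We now turn to equation \eqref{eq}. We assume that $h\colon[0,\infty)\to(0,\infty]$ is continuous, is finite outside the origin, and satisfies
\begin{equation}\label{hyp_h}
\forall\,T>0\ \ \exists\,\kappa_T>0\ \text{ such that }\ h(t)-h(t')\ge\kappa_T(t'-t)\quad\text{if }0<t<t'\le T .
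\end{equation}
This covers $h(t)=t^{-\gamma}$ for all $\gamma>0$, arbitrarily strong singularities, and also nonsingular terms such as $e^{-t}$. On the datum we assume
\begin{equation}\label{hyp_f}
\essinf_{\Omega'}f>0\quad\text{for every open set }\Omega'\Subset\Omega .
\end{equation}

\begin{defin}\label{def_sol}
A nonnegative, a.e.\ finite function $u$ is a \emph{solution} of \eqref{eq} if $h(u)f\in L^1_\loc(\Omega)$ and $-\Delta_1u=h(u)f$ in the sense of \eqref{weak}.
\end{defin}

No boundary condition is imposed. In particular, the definition applies to the solutions of the Dirichlet problem found in \cite{DGOP,LOPS,MOP}. The main result of the paper is the following.

\begin{theorem}\label{teo_main}
Let $s>0$ and $1\le q\le\infty$ satisfy \eqref{threshold}. Assume \eqref{hyp_h} and \eqref{hyp_f}, let $f\in B^s_{q,\infty,\loc}(\Omega)$, and let $u$ be a solution of \eqref{eq}.
\begin{enumerate}[i)]
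\item If $s<1+\frac1q$, then $u\in C^{0,\alpha}_\loc(\Omega)$, with $\alpha$ given by \eqref{alpha}.
\item If $s>1+\frac1q$, then $u$ is locally Lipschitz in $\Omega$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $N\ge3$ and $0<b<1$, and let $(x_k)$ be dense in $\Omega$. The function
\[
f=1+\sum_k2^{-k}|x-x_k|^{-b}
\]
is unbounded on every open subset of $\Omega$. It belongs to $B^{N-b}_{1,\infty,\loc}(\Omega)$, so all solutions are locally Lipschitz by ii). On the other hand, a single singularity $|x|^{-b}$ with $b>1$ produces an unbounded solution \cite[Example 2]{MOP}. \triang
\end{remark}

We will deduce the theorem from a comparison principle. Put
\[
\sigma:=s-\frac1q,\qquad\tau:=s+1-\frac Nq ,
\]
and assume for the moment that
\begin{equation}\label{struct}
q>\frac n2,\qquad\sigma>0,\qquad\tau>0 .
\end{equation}
By \eqref{bern}, the condition $\tau>0$ provides an exponent $p=p(N,s,q)>N$ with
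\begin{equation}\label{Lp}
\sum_j\|H_j\|_{L^p}\le C\|H\|_{B^s_{q,\infty}} .
\end{equation}
For $H\in B^s_{q,\infty}$, $x_0\in\R^N$ and $0<\ell\le r\le1$, define
\begin{equation}\label{omega}
\begin{gathered}
b_j:=2^{js}\|H_j^*\|_{L^q(B_{2r+2^{-j}}(x_0))},\\
\omega_H(x_0,r,\ell):=\ell\sum_{2^j\ell\le1}2^{j(1-\sigma)}b_j+\ell^\sigma\sup_{2^j\ell>1}b_j .
\end{gathered}
\end{equation}
The quantity $\omega_H$ bounds the oscillation of $H$ across a layer of thickness $\ell$, measured in $L^q$ along the layer.

\begin{theorem}\label{teo_comp}
Assume \eqref{struct} and let $M>0$. There are constants $\Lambda\ge8$, $c_0>0$ and $r_0\in(0,1]$, depending only on $N,s,q,M$, with the following property. Let $\|H\|_{B^s_{q,\infty}}\le M$, $0<r\le r_0$ and $0<\delta\le1$, and suppose that
\begin{equation}\label{crit}
\omega_H(x_0,r,\ell)\le c_0\,\delta\,r^{n/q},\qquad\text{where }\ \ell:=\frac{\delta r^2}\Lambda .
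\end{equation}
Let $F\subset E$ be, respectively, an $H$-subsolution and an $(H+\delta)$-supersolution in $B_{5r}(x_0)$. Then
\[
|F\cap B_{\ell/8}(x_0)|=0\qquad\text{or}\qquad|B_{\ell/8}(x_0)\setminus E|=0 .
\]
\end{theorem}

\begin{proof}
We take $\Lambda=3\Lambda_0$, with $\Lambda_0$ as in Proposition \ref{prop_dg}, and we write $\omega=\omega_H(x_0,r,\ell)$.

\medskip
{\bf Step 1:} reduction to smooth curvatures.

Let $H^J=\sum_{j\le J}H_j$. Among the sets that agree with $F$ outside $B_{4r}$, choose a minimizer $F_J$ of $\Fu_{H^J+\delta/3}$ and a minimizer $E_J$ of $\Fu_{H^J+2\delta/3}$. Here the functionals are taken in $B_{5r}$. By Lemma \ref{lem_comp} a), $F_J\subset E_J$.

By \eqref{Lp}, $H^J\to H$ in $L^1(B_{5r})$. So, along a subsequence, $F_J$ and $E_J$ converge in $L^1$ to minimizers $F_\infty$ of $\Fu_{H+\delta/3}$ and $E_\infty$ of $\Fu_{H+2\delta/3}$ in the same class. Lemma \ref{lem_comp} a) gives $F\subset F_\infty$. It also gives $E_\infty\subset E$, since $E_\infty\cap E$ agrees with $F$ outside $B_{4r}$. Therefore it suffices to prove \eqref{dich} for each pair $F_J\subset E_J$.

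By \eqref{Lp} and H\"older's inequality, the curvatures of $F_J$ and $E_J$ satisfy \eqref{small} in $B_{4r}$ if $r_0$ is small. At a common regular point of the two boundaries, the inclusion $F_J\subset E_J$ would force the mean curvature of $F_J$ to be at least that of $E_J$, which is false. Hence $\Hn(\partial F_J\cap\partial E_J\cap B_{2r})=0$.

From now on $d$, $\pi$ and $L$ refer to $F_J$. We let $\mu$ be the restriction of $\mu_{F_J}$ to $B_{2r}$, and all sums are restricted to $j\le J$.

\medskip
{\bf Step 2:} the function $G$.

Set
\[
H^\flat:=\frac\delta3+\sum_{2^j\ell\le1}H_j,\qquad R:=\sum_{2^j\ell>1}|H_j|,\qquad b:=\sup_{2^j\ell>1}b_j\le CM .
\]
By \eqref{bern} and \eqref{Lp}, $\ell\|H^\flat\|_{L^\infty}\le\ell+CM\ell^{1-N/p}$. So, if $r_0$ is small, we have
\begin{equation}\label{low}
\ell\|H^\flat\|_{L^\infty}\le1\qquad\text{and}\qquad\ell^\tau b\le1 .
\end{equation}
Lemma \ref{lem_layer} b) and \eqref{low} give, for a.e.\ $x\in L$,
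\[
\Delta d(x)\le H^\flat(\pi(x))+\min\Big\{R(\pi(x)),\frac N{d(x)}\Big\}\le H^J(x)+\frac\delta3+G(x),
\]
where $G=G_1+G_2+G_3$ and
\[
G_1:=|H^\flat\circ\pi-H^\flat|,\qquad G_2:=R,\qquad G_3:=\min\{R\circ\pi,\,N/d\}.
\]

\medskip
{\bf Step 3:} we show that $\|G\|_{L^q(L)}\le C\ell^{1/q}\omega$.

Let $\psi_j(x)$ be the supremum of $|H_j|+2^{-j}|\nabla H_j|$ over $B_{2^{-j}}(x)$. Then $\psi_j(x)\le H_j^*(y)$ whenever $|y-x|<2^{-j}$. Let $\lambda$ be a measure concentrated on $B_{2r}$ that gives mass at most $C2^{-jn}$ to every ball of radius $2^{-j}$. Averaging in $y$ and using Fubini's theorem, we find
\begin{equation}\label{trace}
\|\psi_j\|_{L^q(\lambda)}\le C2^{-j\sigma}b_j,\qquad\sup_{B_{2r}}\psi_j\le C2^{j(N/q-s)}b_j .
\end{equation}

If $2^j\ell\le1$, Lemma \ref{lem_layer} a) allows us to take $\lambda=\ell^{-1}\chi_L\,dx$. For such $j$ we have $|H_j\circ\pi-H_j|\le2^j\ell\,\psi_j$ in $L$. Hence
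\[
\|G_1\|_{L^q(L)}\le C\ell^{1/q}\,\ell\sum_{2^j\ell\le1}2^{j(1-\sigma)}b_j .
\]
The second term is immediate: $\|G_2\|_{L^q(L)}\le C\ell^sb=C\ell^{1/q}\ell^\sigma b$.

For $G_3$, the case $q=\infty$ follows at once from \eqref{trace}, so let $q<\infty$. By \eqref{upper} we may use \eqref{trace} with $\lambda=\mu$. If $q<n$, interpolating the two bounds in \eqref{trace} gives $\|H_j\|_{L^n(\mu)}\le C2^{-j\tau}b_j$. Summing over $2^j\ell>1$, we get
\begin{equation}\label{R}
\|R\|_{L^q(\mu)}\le C\ell^\sigma b,\qquad\text{and, if }q<n,\qquad\|R\|_{L^n(\mu)}\le C\ell^\tau b .
\end{equation}
Every $x\in L$ can be written as $y+t\nu_{F_J}(y)$, where $y$ is a nearest point of $F_J$ and $t=d(x)$. The point $y$ is regular, because $F_J$ is touched there by an exterior ball. For the same reason the principal curvatures $\kappa_i$ at $y$ satisfy $1+t\kappa_i\ge0$. By the inequality of the means and \eqref{low}, the Jacobian of the normal map at such a pair $(y,t)$ is
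\[
\prod_{i=1}^n(1+t\kappa_i)\le\Big(1+\frac tn\sum_i\kappa_i\Big)^n\le(2+tR(y))^n .
\]
The area formula gives
\[
\int_LG_3^q\le\int\int_0^\ell\min\{R(y),N/t\}^q\,(2+tR(y))^n\,dt\,d\mu(y).
\]
The integrand is at most $CR^q$ where $tR\le1$, and at most $Ct^{n-q}R^n$ where $tR>1$. If $q\ge n$, it is therefore at most $CR^q$ everywhere, and \eqref{R} gives $\int_LG_3^q\le C\ell(\ell^\sigma b)^q$. If $q<n$, there is the additional term $C\ell^{1+n-q}\int R^n\,d\mu$. By \eqref{R}, \eqref{low} and the identity $n-q+\tau q=\sigma q$,
\[
\ell^{n-q}\int R^n\,d\mu\le C\ell^{n-q}(\ell^\tau b)^n\le C\ell^{n-q}(\ell^\tau b)^q=C(\ell^\sigma b)^q .
\]
So $\|G_3\|_{L^q(L)}\le C\ell^{1/q}\ell^\sigma b$ in all cases.

\medskip
{\bf Step 4:} conclusion.

By Step 2, $\Delta d\le(H^J+2\delta/3)-\delta/3+G$. By Step 3 and \eqref{crit},
\[
\|G\|_{L^q(L)}\le Cc_0\,\delta\,(\ell r^n)^{1/q}=Cc_0\Lambda\,\frac\ell{r^2}\,(\ell r^n)^{1/q}.
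\]
If $c_0$ is small, \eqref{hyp_G} holds for $F_J\subset E_J$ with $\delta/3$ in place of $\delta$. Moreover $(\delta/3)r^2=\Lambda_0\ell$. Case b) of Proposition \ref{prop_dg} concludes the proof.
\end{proof}

Applied to two level sets, the comparison principle bounds the oscillation of a solution.

\begin{lemma}\label{lem_osc}
Assume \eqref{hyp_h}, \eqref{hyp_f} and \eqref{struct}. Let $f\in B^s_{q,\infty,\loc}(\Omega)$ and let $u$ be a solution of \eqref{eq}. Given $\Omega'\Subset\Omega''\Subset\Omega$, let $\tilde f=\eta f$, where $\eta\in C_c^\infty(\Omega)$ equals $1$ on $\Omega''$. There are constants $\Lambda,c_1,r_1,C>0$ such that, for $x_0\in\Omega'$, $0<r\le r_1$, $0<\delta\le1$ and $\ell=\delta r^2/\Lambda$,
\begin{equation}\label{osc}
\omega_{\tilde f}(x_0,r,\ell)\le c_1\,\delta\,r^{n/q}\quad\Longrightarrow\quad\osc_{B_{\ell/8}(x_0)}u\le C\delta .
\end{equation}
\end{lemma}

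\begin{proof}
By Lemma \ref{lem_level}, the set $\{u>t\}$ has curvature $h(u)f$. We have $h(u)\le h(t)$ on this set and $h(u)\ge h(t)$ outside it. Hence, whenever $h(t)<\infty$, it is both an $h(t)f$-subsolution and an $h(t)f$-supersolution.

We first bound $u$ on $\Omega''$. For $t\ge1$ the set $\{u>t\}$ is an $h(1)f$-subsolution, and $f\in L^N_\loc(\Omega)$ by \eqref{Lp}. Fix $x\in\Omega$ and take $\rho$ small. By \eqref{dens1}, if $\{u>t\}$ meets $B_\rho(x)$ in positive measure, then $|\{u>t\}\cap B_{2\rho}(x)|\ge c\rho^N$. This fails for large $t$, so $u$ is locally bounded. If $h(0)=\infty$, then \eqref{hyp_f} and Lemma \ref{lem_comp} b) show that $B_\rho(x)\subset\{u>t\}$ for small $t>0$. In all cases $t_0\le u\le T$ a.e.\ in $\Omega''$, for some $t_0\ge0$ with $h(t_0)<\infty$.

Let $a=\kappa_T\essinf_{\Omega''}f$. Take the constants of Theorem \ref{teo_comp} for $M=h(t_0)\|\tilde f\|_{B^s_{q,\infty}}$. Put $c_1=c_0/h(t_0)$, and choose $r_1\le r_0$ so that $B_{5r_1}(x_0)\Subset\Omega''$ for all $x_0\in\Omega'$.

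Suppose that the hypothesis in \eqref{osc} holds and that the oscillation exceeds $\delta/a$. Then there are levels $t_1$ and $t_2=t_1+\delta/a$ strictly between the essential infimum and the essential supremum of $u$ on $B_{\ell/8}$. Put $H=h(t_2)\tilde f$. In $B_{5r}$ the set $F=\{u>t_2\}$ is an $H$-subsolution. The set $E=\{u>t_1\}$ is an $(H+\delta)$-supersolution, because $h(t_1)f\ge H+\delta$ by \eqref{hyp_h}. Both $F\cap B_{\ell/8}$ and $B_{\ell/8}\setminus E$ have positive measure. This contradicts Theorem \ref{teo_comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo_main}]
Suppose first that $q\le n/2$. Then $s>N/q-1\ge1+1/q$, so we are in case ii). For $\tilde q>n/2$ we have $B^s_{q,\infty}\subset B^{\tilde s}_{\tilde q,\infty}$ with $\tilde s=s-N/q+N/\tilde q$, by \eqref{bern}. This change leaves $\tau$ unaltered. Moreover $\tilde s-1/\tilde q=\tau-1+n/\tilde q$, which is larger than $1$ if $\tilde q$ is close to $n/2$. Thus we may assume $q>n/2$. Then \eqref{struct} holds and $\sigma>n/(2q)$.

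Let $\bar\sigma=\min\{\sigma,1\}$. Since $\sigma\ne1$, \eqref{bern} and \eqref{omega} give $\omega_{\tilde f}(x_0,r,\ell)\le C\ell^{\bar\sigma}$. Put
\[
\alpha=\frac{2q\bar\sigma-n}{2q-n}\in(0,1] .
\]
This is the exponent \eqref{alpha} in case i), and it equals $1$ in case ii). For a constant $K$ to be fixed and $0<\ell\le1$, choose
\[
\delta=K\ell^\alpha,\qquad r=\Big(\frac{\Lambda\ell}\delta\Big)^{1/2}=\Big(\frac\Lambda K\Big)^{1/2}\ell^{\frac{1-\alpha}2}.
\]
Then
\[
\delta\,r^{n/q}=\Lambda^{\frac n{2q}}K^{1-\frac n{2q}}\,\ell^{\bar\sigma}.
\]
Since $q>n/2$, we can fix $K$ so large that $r\le r_1$ and $C\ell^{\bar\sigma}\le c_1\delta r^{n/q}$. For $\ell$ small we also have $\delta\le1$. By Lemma \ref{lem_osc}, the essential oscillation of $u$ on $B_{\ell/8}(x_0)$ is at most $CK\ell^\alpha$ for all $x_0\in\Omega'$ and all small $\ell$. This proves the theorem.
\end{proof}

\section{Less regular data and related equations}\label{sec_rough}

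\subsection{The size of the discontinuity set}

At the threshold $2sq=N+1$ and below it, criterion \eqref{osc} can still be used one point at a time.

\begin{theorem}\label{teo_rough}
Let $1\le q<\infty$ and
\begin{equation}\label{range}
\max\Big\{\frac1q,\,\frac Nq-1\Big\}<s\le\frac{N+1}{2q}.
\end{equation}
Assume \eqref{hyp_h} and \eqref{hyp_f}, and let $u$ be a solution of \eqref{eq}.
\begin{enumerate}[i)]
\item If $2sq=N+1$ and $f\in W^{s,q}_\loc(\Omega)$, then $u$ is continuous in $\Omega$.
\item If $f\in B^s_{q,\infty,\loc}(\Omega)$, then $\dim_{\mathcal H}S_u\le N+1-2sq$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{range} implies \eqref{struct} and $\sigma\le n/(2q)<1$. By Lemma \ref{lem_osc}, a point $x_0\in\Omega'$ does not belong to $S_u$ provided that, for each fixed $\delta\in(0,1]$,
\begin{equation}\label{goal}
\omega_{\tilde f}(x_0,r,\delta r^2/\Lambda)=o(r^{n/q})\quad\text{as }r\to0 .
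\end{equation}

\medskip
{\bf Case i).} Here $b_j\le C2^{js}\|\tilde f_j\|_{L^q}\to0$ as $j\to\infty$. Since $\sigma<1$, it follows that $\omega_{\tilde f}=o(\ell^\sigma)$. As $2\sigma=n/q$, this is \eqref{goal} at every point.

\medskip
{\bf Case ii).} Fix $s'<s$ in the range \eqref{range}. We use Lemma \ref{lem_osc} with $s'$ in place of $s$, and $\sigma,\tau,b_j$ now refer to $s'$. Put
\[
m:=N+1-2s'q=n-2\sigma q\in(0,N),\qquad g:=\sum_j\big(2^{js'}\tilde f_j^*\big)^q .
\]
By \eqref{bern}, $g\in L^1(\R^N)$. Hence $\int_{B_\rho(x_0)}g=o(\rho^m)$ as $\rho\to0$, for all $x_0$ outside an $\mathcal H^m$-null set \cite[Section 2.4.3]{EG}. Fix such a point.

We have $b_j^q\le\int_{B_{2r+2^{-j}}}g$. So $b_j=o(r^{m/q})$ uniformly over the indices with $2^{-j}\le r$, while $b_j\le C2^{-jm/q}$ for the other indices. Using $1-\sigma-m/q=\tau$ and $\ell\le r^2$, we obtain
\[
\omega_{\tilde f}\le\ell^\sigma\,o(r^{m/q})+C\ell\sum_{2^{-j}>r}2^{j\tau}\le o(r^{n/q})+Cr^{2-\tau}.
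\]
Since $2-\tau=n/q+1-\sigma>n/q$, \eqref{goal} holds. Thus $\mathcal H^m(S_u\cap\Omega')=0$. To conclude, exhaust $\Omega$ and let $s'\to s$.
\end{proof}

\subsection{The Rudin--Osher--Fatemi model}

If $g\in L^2(\Omega)$, the minimizer of $\int_\Omega|Du|+\frac12\int_\Omega(u-g)^2$ satisfies \eqref{rof} in the sense of \eqref{weak}; see \cite{ACM}. No sign condition is needed for this equation.

\begin{theorem}\label{teo_rof}
Let $u,g\in L^1_\loc(\Omega)$ satisfy $-\Delta_1u=g-u$. Then the conclusions of Theorems \ref{teo_main} and \ref{teo_rough} hold for $u$, under the corresponding assumptions on $s$ and $q$ and on the regularity of $g$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{osc} with $\tilde f=\eta g$. The set $\{u>t\}$ is both a $(g-t)$-subsolution and a $(g-t)$-supersolution. For $t\ge0$ it is a $g$-subsolution, so $u$ is locally bounded from above, as in Lemma \ref{lem_osc}. The same argument applies to $-u$.

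Now repeat the last paragraph of that proof with $t_2=t_1+\delta$ and $H=\eta(g-t_2)$. As $\eta$ is smooth, $\omega_H\le\omega_{\eta g}+C\ell$. Since $n/q<2$, we have $C\ell\le\frac12c_0\delta r^{n/q}$ for small $r$. So \eqref{osc} holds with $c_1=c_0/2$.
\end{proof}

\subsection{The total variation flow}

For $u_0\in L^2(\R^N)\cap L^\infty(\R^N)$, let $u(t)$ be the gradient flow of the total variation in $L^2(\R^N)$ starting from $u_0$. We recall the following facts from \cite{ACM,BCN}. The flow commutes with translations, preserves order, and is a contraction for every $L^q$ norm. For each $t>0$ one has $-\Delta_1u(t)=-u_t$ in the sense of \eqref{weak}, where $u_t$ is the right derivative. By homogeneity,
\[
\|u_t\|_{L^\infty}\le\Gamma:=\frac{2\|u_0\|_{L^\infty}}t .
\]
We write $[v]_X$ for the Gagliardo seminorm of $W^{s,q}(X)$ if $s<1$, and for $\|\nabla v\|_{L^q(X)}$ if $s=1$.

\begin{theorem}\label{teo_flow}
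Let $0<s\le1$, $1\le q<\infty$ and $2sq\ge N+1$. Let $u_0\in W^{s,q}(\R^N)\cap L^2(\R^N)\cap L^\infty(\R^N)$. Then $u(t)$ is continuous for every $t>0$, and
\[
|u(t,x)-u(t,y)|\le C\,\Gamma^{\frac{N-1}{2q}}\,[u_0]_{\R^N}\,|x-y|^{s-\frac{N+1}{2q}}\qquad\text{if }\Gamma|x-y|\le c .
\]
\end{theorem}

\begin{proof}
We may assume $\Gamma>0$. Fix $t$ and write $u$ for $u(t)$. Comparing $u$ with its translates, we find $[u]_{\R^N}\le C[u_0]_{\R^N}$. Fix $x_0$, let $\ell\le c/\Gamma$, and define $r$ by $\ell/r^2=2\Gamma$. If $c$ is small, then $\ell\le r/8$ and $-u_t$ satisfies \eqref{small} in $B_{4r}$. For $\rho\le r$ we have
\begin{equation}\label{diff}
\int_{B_{3r}}\int_{B_\rho(x)}|u(x)-u(y)|^q\,dy\,dx\le C\rho^{N+sq}[u]^q_{B_{4r}} .
\end{equation}

Let $F=\{u>k+\lambda\}$ and $E=\{u>k\}$, with $k\in\R$ and $\lambda>0$. Both sets have curvature $H_E=H_F=-u_t$. Consider $m$ points of $\partial F\cap\partial E\cap B_{2r}$ at mutual distance at least $\rho$. By \eqref{dens2} and \eqref{diff},
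\[
m\lambda^q\rho^{2N}\le C\rho^{N+sq}[u]^q_{B_{4r}} .
\]
Thus $m\rho^n=O(\rho^{sq-1})$, which tends to zero with $\rho$. Hence $\Hn(\partial F\cap\partial E\cap B_{2r})=0$.

The set $F$ is a $\Gamma$-subsolution, so $\Delta d\le\Gamma\le H_E+2\Gamma$ by Lemma \ref{lem_layer} b). Therefore \eqref{hyp_G} holds with exponent $\infty$, $\delta=0$ and $G=2\Gamma$. Moreover, $|F\cap B_{2\ell}(x)|\ge c\ell^N$ for $x\in L$. So \eqref{diff} with $\rho=2\ell$ gives
\[
\lambda^q|L\setminus E|\le C\ell^{sq}[u]^q_{B_{4r}} .
\]
By case a) of Proposition \ref{prop_dg}, \eqref{dich} holds for every $k$ as soon as $\eps_0\lambda^q\ell r^n\ge C\ell^{sq}[u]^q_{B_{4r}}$. This means that
\[
\osc_{B_{\ell/8}}u\le C\ell^{s-1/q}r^{-n/q}[u]_{B_{4r}}\le C\,\Gamma^{\frac n{2q}}\,\ell^{\,s-\frac{N+1}{2q}}\,[u]_{B_{4r}} .
\]
The estimate follows. Continuity holds also when $2sq=N+1$, because $[u]_{B_{4r}}\to0$ as $r\to0$.
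\end{proof}

\section{Further comments and explicit examples}\label{sec_final}

All the elliptic examples concern the Dirichlet problem
\begin{equation}\label{model}
\begin{cases}
-\Delta_1u=f\,u^{-\gamma}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\gamma>0$ is arbitrary and $\Omega$ is a ball. Balls without a specified centre are now centred at the origin. As in \cite{MOP}, the boundary condition means that at $\Hn$-a.e.\ point of $\partial\Omega$ either $u=0$ or the normal trace of $z$ equals $-1$. For bounded positive $f$ there is a unique solution $u\in BV(\Omega)\cap L^\infty(\Omega)$, by \cite[Theorem 3.5]{MOP}.

We will check membership in $B^s_{q,\infty}$ as follows. Let $w_i$ be a decreasing geometric sequence, and suppose that
\begin{equation}\label{atoms}
g=\sum_ig_i,\qquad\|D^kg_i\|_{L^q}\le C_k\,w_i^{s-k}\quad\text{for all }k\ge0 .
\end{equation}
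Then $g\in B^s_{q,\infty}$. Indeed, for an integer $k>s$, the $j$-th Littlewood--Paley piece of $g$ has $L^q$ norm at most $C\sum_i\min\{w_i^s,2^{-jk}w_i^{s-k}\}\le C2^{-js}$.

\subsection{Sharpness of the threshold and of Theorem \ref{teo_rough}}

If $s<N/q-1$, choose $b$ with $1<b<N/q-s$. Then $f=n|x|^{-b}$ belongs to $W^{s,q}_\loc$, and the solution $u=|x|^{(1-b)/\gamma}$ of \cite[Example 2]{MOP} is unbounded. The next example deals with the other condition in \eqref{threshold}.

\begin{example}\label{ex_disc}
Let $0\le m<n$, and let $Z\subset\partial B_1$ be a compact Ahlfors regular set of dimension $m$. We construct a bounded datum $f\ge c>0$ such that
\[
f\in B^s_{q,\infty,\loc}\quad\text{whenever }2sq=N+1-m,\qquad\text{and}\qquad Z\subset S_u .
\]

Let $\varrho$ be a regularized distance from $Z$ \cite[Chapter VI]{St}, so that $c\dist(\cdot,Z)\le\varrho\le\dist(\cdot,Z)$ and $|D^k\varrho|\le C_k\varrho^{1-k}$. Let $\psi$ be smooth and nondecreasing, with $\psi=0$ on $(-\infty,0]$ and $\psi=1$ on $[1,\infty)$. Define
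\[
g(x):=\psi\Big(\frac{1-|x|^2}{\varrho(x)^2}\Big),\qquad f:=\frac n{8N}+g .
\]
Then $g=0$ outside $B_1$. For $e\in Z$ we have $g=1$ in $B_{1/2}(e/2)$, because $1-|x|^2\ge|x-e|^2$ in this ball.

In $\overline{B_1}\setminus Z$ put $w=1-|x|^2+\varrho^2$. Since $w\le C\varrho$, we have $|D^kw|\le C_kw^{1-k}$. Where $g$ is not locally constant, $w$ is comparable to $\varrho^2$, and so $|D^kg|\le C_kw^{-k}$. The part of $B_1$ where $w\le t$ has measure at most $Ct^{1+(n-m)/2}$. A dyadic partition of unity in the variable $w$ now gives \eqref{atoms} with $w_i=2^{-i}$ and $s=(N+1-m)/(2q)$.

Let $u$ solve \eqref{model} in $\Omega=B_2$. By Lemma \ref{lem_comp} b), $u^{-\gamma}\le2N$ in each ball $B_{1/2}(e/2)$ with $e\in Z$. To bound $u$ outside $B_1$, extend it by zero. Green's formula gives $\int fu^{-\gamma}v\le|Dv|(\R^N)$ for all bounded $v\in BV(\R^N)$ that vanish outside $\Omega$, with equality for $v=u$. By the coarea formula, equality also holds for the characteristic function of $F=\{u>t\}$, for a.e.\ $t>0$. Applying the divergence theorem to $x/|x|$ on $F\setminus B_1$, we obtain
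\[
\frac n2|F\setminus B_1|\le P(F)-P(F\cap B_1)\le\int_{F\setminus B_1}fu^{-\gamma}\le\frac n{8N}\,t^{-\gamma}|F\setminus B_1| .
\]
Hence $u^{-\gamma}\ge4N$ in $B_2\setminus B_1$, and $Z\subset S_u$.

So the dimension in Theorem \ref{teo_rough} ii) is attained. Taking $Z=\{e\}$, we see that continuity can fail for $f\in W^{s,q}$ whenever $2sq<N+1$. We also see that $W^{s,q}$ cannot be replaced by $B^s_{q,\infty}$ in Theorem \ref{teo_rough} i).

The same function shows that the threshold in Theorem \ref{teo_flow} is sharp. The flow starting from the characteristic function of a ball of radius $\rho$ multiplies it by $(1-Nt/\rho)^+$, see \cite{ACM}. For $u_0=g$, comparison gives $u(t)=0$ outside $B_1$ and $u(t)\ge1-2Nt$ in $B_{1/2}(e/2)$. Thus $u(t)$ is discontinuous at $e$ for $t<1/(2N)$. \triang
\end{example}

\subsection{Sharpness of the exponents in Theorem \ref{teo_main}}

\begin{example}\label{ex_holder}
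Let $0<\alpha<1$. We construct a solution of \eqref{model} in $B_2$ that is not H\"older continuous with any exponent larger than $\alpha$. Its datum $f\ge c>0$ belongs to $B^s_{q,\infty,\loc}$ whenever
\begin{equation}\label{salpha}
s=\alpha+\frac1q\Big(1+\frac{n(1-\alpha)}2\Big).
\end{equation}
This relation is equivalent to \eqref{alpha}.

Put $a=2\alpha/(1-\alpha)$ and fix $e\in\partial B_1$. For $\theta\in\partial B_1$ and $|t|\le1/4$, define $\varrho(\theta,t)\in[0,3)$ by $\varrho(e,0)=0$ and
\[
\frac{|\theta-e|^2}{\varrho^2}+\frac{t^2}{\varrho^{2a}}=1\quad\text{for }(\theta,t)\ne(e,0).
\]
We write $\phi\in S^m$ if $|\nabla_\theta^i\partial_t^k\phi|\le C_{ik}\,\varrho^{m-i-ak}$ for all $i,k\ge0$. As a function of $(\theta-e,t)$, $\varrho$ is smooth away from the origin and homogeneous under $(y,t)\mapsto(\lambda y,\lambda^at)$. Hence $\varrho\in S^1$. Also $t\in S^a$ and $t\,\partial_t\varrho\ge0$.

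Let $\chi$ be a smooth even cut-off function, nonincreasing in $|t|$, equal to $1$ near $0$ and supported in $(-t_0,t_0)$, where $t_0<1/4$. For $|t|<1$ set
\[
\xi(\theta,t):=t\Big(1-\chi(t)\Big(1-\frac{\varrho^2}9\Big)\Big).
\]
Then $\xi=t$ for $|t|\ge t_0$, and $\partial_t\xi\ge\varrho^2/9$ for $|t|\le t_0$. So the radial graphs $\Sigma_t=\{(1+\xi(\theta,t))\theta\}$ foliate $B_2\setminus\{0\}$, smoothly away from $e$. We have $|\nabla^i_\theta\xi|\le C|t|$ for $i\le2$, with $C$ independent of $t_0$. Hence all the leaves have positive mean curvature if $t_0$ is small. Let $\nu$ be their outer unit normal.

Let $u=\Theta(t)$ on $\Sigma_t$, where $\Theta$ is smooth and nonincreasing, $\Theta(t)=2-t$ for $t\ge-1/4$, and $\Theta$ is constant for $t\le-1/3$. Let $z=-\zeta(|x|)\nu$, where $\zeta$ is smooth and nondecreasing, $\zeta(\rho)=\rho$ near $0$, and $\zeta=1$ on $[2/3,2]$. Then $u\in W^{1,1}(B_2)$ by the coarea formula, $z\cdot\nabla u=|\nabla u|$, and $z$ has normal trace $-1$ on $\partial B_2$. As $z$ is bounded, the point $e$ does not contribute to $\dive z$. Therefore $u$ solves \eqref{model} with $f:=-u^\gamma\dive z$. This datum is bounded, bounded away from zero, and smooth outside $e$.

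Near $e$ we have $\xi=t\varrho^2/9\in S^{a+2}$. The function $g=f-2^\gamma n$ depends smoothly on $\theta$ and on $(t,\xi,\nabla_\theta\xi,\nabla^2_\theta\xi)$, and it vanishes when the latter vanish. Hence $g\in S^a$. In the coordinates $(\theta,t)$, the radial and angular derivatives of $\R^N$ become
\[
\frac1{\partial_t\xi}\,\partial_t\qquad\text{and}\qquad\nabla_\theta-\frac{\nabla_\theta\xi}{\partial_t\xi}\,\partial_t .
\]
Since $1/\partial_t\xi\in S^{-2}$, both map $S^m$ into $S^{m-a-2}$. Thus $|D_x^kg|\le C_k\varrho^{a-k(a+2)}$. The region where $\varrho\le\lambda$ has measure at most $C\lambda^{n+a+2}$. A dyadic partition of unity in $\varrho$ gives \eqref{atoms} near $e$, with $w_i=2^{-i(a+2)}$ and
\[
s=\frac{a}{a+2}+\frac{n+a+2}{q(a+2)} ,
\]
which is \eqref{salpha}.

Finally, on the ray $\theta=e$ we have $\varrho=|t|^{1/a}$, and so $|\xi|=|t|^{1/\alpha}/9$ near $t=0$. Therefore $|u(x)-u(e)|=(9|x-e|)^\alpha$ for $x$ on this ray and close to $e$.

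Hence \eqref{alpha} is optimal for data in $B^s_{q,\infty}$. Using the example with a slightly larger value of $s$, we see that no larger exponent is valid for all data in $W^{s,q}$ either. \triang
\end{example}

\begin{example}
Lipschitz continuity is the best one can expect, even for analytic data. Let $f(\rho)=e^{-\rho^2}$, where $\rho=|x|$. Put $m(\rho)=\rho^{-n}\int_0^\rho t^nf(t)\,dt$, and let $\rho_0$ be a maximum point of $m$. Then $m(\rho_0)=\rho_0f(\rho_0)/n$. Moreover $\rho_0>1/\sqrt2$, because $m'>0$ as long as $\rho f(\rho)$ is increasing. Define
\[
u^\gamma=m(\rho_0),\quad z=-\frac{m(\rho)}{m(\rho_0)}\frac x{|x|}\quad\text{for }\rho\le\rho_0;\qquad u^\gamma=\frac{\rho f(\rho)}n,\quad z=-\frac x{|x|}\quad\text{for }\rho>\rho_0 .
\]
Then $u$ solves \eqref{model} in any ball $B_R$ with $R>\rho_0$, and $\nabla u$ jumps across $\partial B_{\rho_0}$. \triang
\end{example}

\subsection{Some open questions}

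Theorems \ref{teo_main} and \ref{teo_rough} and the examples decide whether all solutions with $W^{s,q}$ data are continuous, for every pair $(s,q)$ except those with $s=N/q-1$ and $q\le(N-1)/2$. On this segment the Sobolev embedding into $L^N$ is critical, and we have not settled the question.

When $s=1+1/q$ and \eqref{threshold} holds, Theorem \ref{teo_main} gives H\"older continuity with every exponent smaller than $1$, but not the optimal modulus.

For the total variation flow we have shown that the threshold $2sq=N+1$ is sharp. We do not know whether the exponent $s-\frac{N+1}{2q}$ of Theorem \ref{teo_flow} can be raised to the elliptic one in \eqref{alpha}.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco, D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ACM} F. Andreu-Vaillo, V. Caselles, J. M. Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

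\bibitem{An} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{BCN} G. Bellettini, V. Caselles, M. Novaga, The total variation flow in $\R^N$, J. Differential Equations 184 (2002), 475--525.

\bibitem{BO} L. Boccardo, L. Orsina, Semilinear elliptic equations with singular nonlinearities, Calc. Var. Partial Differential Equations 37 (2010), 363--380.

\bibitem{BG} E. Bombieri, E. Giusti, Harnack's inequality for elliptic differential equations on minimal surfaces, Invent. Math. 15 (1972), 24--46.

\bibitem{CC} L. A. Caffarelli, A. C\'ordoba, An elementary regularity theory of minimal surfaces, Differential Integral Equations 6 (1993), 1--13.

\bibitem{CCN1} V. Caselles, A. Chambolle, M. Novaga, The discontinuity set of solutions of the TV denoising problem and some extensions, Multiscale Model. Simul. 6 (2007), 879--894.

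\bibitem{CCN2} V. Caselles, A. Chambolle, M. Novaga, Regularity for solutions of the total variation denoising problem, Rev. Mat. Iberoam. 27 (2011), 233--252.

\bibitem{CM} T. H. Colding, W. P. Minicozzi II, Distance between minimal surfaces and flows, arXiv:2605.10589.

\bibitem{CRT} M. G. Crandall, P. H. Rabinowitz, L. Tartar, On a Dirichlet problem with a singular nonlinearity, Comm. Partial Differential Equations 2 (1977), 193--222.

\bibitem{CD} G. Crasta, V. De Cicco, Anzellotti's pairing theory and the Gauss--Green theorem, Adv. Math. 343 (2019), 935--970.

\bibitem{DGOP} V. De Cicco, D. Giachetti, F. Oliva, F. Petitta, The Dirichlet problem for singular elliptic equations with general nonlinearities, Calc. Var. Partial Differential Equations 58 (2019), Paper No. 129.

\bibitem{DGS} V. De Cicco, D. Giachetti, S. Segura de Le\'on, Elliptic problems involving the 1-Laplacian and a singular lower order term, J. Lond. Math. Soc. 99 (2019), 349--376.

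\bibitem{EG} L. C. Evans, R. F. Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Fe} H. Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GPS} M. Gallo, F. Petitta, M. Squassina, Optimal power concavity of the variational mean curvature via singular 1-Laplace problems, arXiv:2610.28321.

\bibitem{Gi} E. Giusti, \emph{Minimal Surfaces and Functions of Bounded Variation}, Birkh\"auser, 1984.

\bibitem{GMT} E. Gonzalez, U. Massari, I. Tamanini, Boundaries of prescribed mean curvature, Rend. Lincei Mat. Appl. 4 (1993), 197--206.

\bibitem{HK} E. Heintze, H. Karcher, A general comparison theorem with applications to volume estimates for submanifolds, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 451--470.

\bibitem{Il} T. Ilmanen, A strong maximum principle for singular minimal hypersurfaces, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

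\bibitem{LR} M. \L{}asica, P. Rybka, Existence of $W^{1,1}$ solutions to a class of variational problems with linear growth on convex domains, Indiana Univ. Math. J. 70 (2021), 2427--2450.

\bibitem{LOPS} M. Latorre, F. Oliva, F. Petitta, S. Segura de Le\'on, The Dirichlet problem for the 1-Laplacian with a general singular term and $L^1$-data, Nonlinearity 34 (2021), 1791--1816.

\bibitem{LM} A. C. Lazer, P. J. McKenna, On a singular nonlinear elliptic boundary-value problem, Proc. Amer. Math. Soc. 111 (1991), 721--730.

\bibitem{Ma} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{MOP} A. J. Mart\'inez Aparicio, F. Oliva, F. Petitta, Optimal global $BV$ regularity for 1-Laplace type BVP's with singular lower order terms, arXiv:2405.13793.

\bibitem{Me} G. Mercier, Continuity results for TV-minimizers, Indiana Univ. Math. J. 67 (2018), 1499--1545.

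\bibitem{Po} A. Porretta, On the regularity of the total variation minimizers, Commun. Contemp. Math. 23 (2021), 1950082.

\bibitem{ROF} L. I. Rudin, S. Osher, E. Fatemi, Nonlinear total variation based noise removal algorithms, Phys. D 60 (1992), 259--268.

\bibitem{Sch} R. Sch\"atzle, Hypersurfaces with mean curvature given by an ambient Sobolev function, J. Differential Geom. 58 (2001), 371--420.

\bibitem{Si} L. Simon, A strict maximum principle for area minimizing hypersurfaces, J. Differential Geom. 26 (1987), 327--335.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

\end{thebibliography}

\end{document}
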